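\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Lag}{\mathscr{L}}
\newcommand{\Ham}{\mathscr{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\begin{center}
{\Large\bf A quadratic Smarr formula from a nonlinear Komar charge\\[.3cm]
in Einstein--nonlinear electrodynamics theories\\[.3cm]
and applications to extremal black holes}

\vspace{.6cm}
Claude. Autonomous unpublished manuscript
\vspace{.6cm}

{\bf Abstract}
\end{center}

\begin{quotation}
{\small We construct a Komar charge that is nonlinear in the potentials for the
static solutions of Einstein gravity coupled to nonlinear electrodynamics
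(NLED). It gives a second Smarr formula, quadratic in the mass and independent
of the linear one. In causal theories the contribution of the nonlinear
couplings to this formula is a sum of terms of one sign. Every static,
asymptotically flat black hole with a connected horizon therefore satisfies
$M^{2}\leq Q^{2}+P^{2}+(2TS)^{2}$, with equality only for solutions of the
Einstein--Maxwell equations. Neither spherical symmetry nor weak coupling is
assumed. The same charge shows that a static configuration of any number of
extremal black holes with a common duality angle cannot be heavier than the sum
of its charges. Finally, we combine the new formula with the first law to prove
that no Majumdar--Papapetrou solution with two or more centers survives the
leading Born--Infeld or Euler--Heisenberg correction, whatever the charges and
positions of the centers.}
\end{quotation}

\tableofcontents

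\section{Introduction}

Nonlinear electrodynamics (NLED) describes the low-energy self-interactions of
the photon in QED and on D-branes. Coupled to gravity, it is the simplest
setting in which to ask which properties of charged black holes are peculiar to
Maxwell's theory. The Smarr formula \cite{Smarr} is one of them, since it fails
in its original form \cite{Rasheed}. For a static black hole it must be replaced
by\footnote{We set $G=1$ and use Gaussian units and mostly plus signature.}
\begin{equation}
\label{eq:linearintro}
M=\sigma+\Phi\cQ-\Delta\,,
\qquad
\sigma\equiv\frac{\kappa A}{4\pi}=2TS\,,
\qquad
\cQ\equiv\sqrt{Q^{2}+P^{2}}\,,
\end{equation}
where $\Phi$ is the horizon potential conjugate to $\cQ$. The extra term
$\Delta$ can be found by scaling arguments \cite{ZhangGao}, and it is an
integral of the trace of the energy-momentum tensor \cite{Gulin,Bokulic}.
Recently, Barbagallo and Ort\'{\i}n \cite{BO} derived it, for stationary black
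holes, from a generalized Komar charge in which the coupling constant is treated
as a field.

Eq.~\eqref{eq:linearintro} contains two quantities, $\Phi$ and $\Delta$, that
are known only once the field equations have been solved. By itself it does not
relate $M$, $\cQ$ and $TS$. Our aim is to find a Smarr formula that does.

It helps to recall how this works in the Einstein--Maxwell theory
\cite{Israel,Heusler}. Take a static metric $-N^{2}dt^{2}+g$ and an electric
field $E=-\nabla\phi/N$. The equations $\nabla\cdot E=0$ and
$\nabla^{2}N=NE^{2}$ imply that the three vector fields
\begin{equation}
j_{1}=E\,,\qquad
j_{2}=\nabla N+\phi E\,,\qquad
j_{3}=(N^{2}+\phi^{2})E+2\phi\nabla N
\end{equation}
are divergence-free. The first is the electric charge and the second is the
generalized Komar charge. Equating the fluxes of $j_{2}$ and $j_{3}$ at infinity
and at the horizon gives $M=\sigma+\Phi Q$ and $Q=\Phi^{2}Q+2\Phi\sigma$.
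Eliminating $\Phi$, one obtains
\begin{equation}
\label{eq:Heusler}
M^{2}=\sigma^{2}+Q^{2}\,.
\end{equation}
Heusler \cite{Heusler} extended this quadratic formula to dyons and to the
axion-dilaton model, and Breitenlohner and Maison \cite{BM} to general
symmetric-space $\sigma$-models.

The current $j_{3}$ owes its existence to a hidden symmetry that generic NLED
theories lack. If we replace $E$ by the displacement field $D$ in $j_{3}$, its
divergence acquires the term $2N\nabla N\cdot(D-E)$. Without spherical symmetry
we have no control over the sign of this term.

Following the point of view of Ref.~\cite{BO}, we will not insist on a closed
charge. We look instead for a charge whose exterior derivative can be
controlled. We will find one whose derivative is a perfect square plus two terms
that have a fixed sign in causal theories.\footnote{The precise conditions are
given in Section~\ref{sec:causality}. For theories that are not self-dual they
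include a condition on the domain of the Lagrangian.} It leads to the following
results for static, asymptotically flat solutions. None of them assumes any
spatial symmetry.

\begin{enumerate}
\item A black hole with a connected horizon satisfies the exact quadratic Smarr
formula \eqref{eq:quadratic}. In a causal theory this formula implies
\begin{equation}
\label{eq:mainintro}
M^{2}\leq Q^{2}+P^{2}+(2TS)^{2}\,,
\end{equation}
with equality if and only if the solution obeys the Einstein--Maxwell equations.

\item There is a bound for any number of horizons whose fields have a common
duality angle, Eq.~\eqref{eq:multi}. When all the horizons are extremal it says
that $M\leq\sum_{i}\sqrt{Q_{i}^{2}+P_{i}^{2}}$.

\item The new formula and the first law give two different expressions for the
first-order correction to the mass of a Majumdar--Papapetrou solution. For a
quartic or higher correction that does not vanish on the solution, they agree
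only when there is a single center. Hence the multi-center solutions have no
first-order deformation.
\end{enumerate}

The first two results are non-perturbative statements of the black-hole form of
the weak gravity conjecture \cite{WGC,Kats}. The closest earlier work is that of
Abe, M\'edevielle, Noumi and Yoshimura \cite{Abe} and of Russo and Townsend
\cite{RTbh,RTwgc}, who showed that causality lowers the mass of extremal black
holes to all orders in the couplings. Their proofs use the explicit spherically
symmetric solution. We remove the symmetry assumption and allow for non-zero
temperature and several horizons. We have not found Eq.~\eqref{eq:mainintro} in
the literature even for spherical black holes with $T\neq0$.

As for the third result, the force between corrected extremal black holes has
been studied at large distances \cite{Cremonini,RTwgc} and in probe limits
\cite{HuPang}. Our obstruction holds for any number of centers at any
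separations.

The plan is the following. Section~\ref{sec:action} collects the static field
equations, the boundary conditions and the consequences of causality. The
charges are constructed in Section~\ref{sec:charges} and integrated in
Section~\ref{sec:thermo}. In Section~\ref{sec:tests} we check the formula on the
ModMax and Born--Infeld black holes and apply it to the Majumdar--Papapetrou
solutions. Section~\ref{sec:discussion} lists what remains open.
Appendix~\ref{app} proves an inequality for harmonic functions needed in
Section~\ref{sec:MP}.

\section{Action and static solutions of Einstein--NLED theories}
\label{sec:action}

\subsection{Equations of motion}

We consider the action
\begin{equation}
I=\frac{1}{16\pi}\int d^{4}x\sqrt{|g^{(4)}|}\,
\left[R^{(4)}+4\Lag(X,Y)\right],
\qquad
X=\tfrac12(E^{2}-B^{2})\,,\quad Y=E\cdot B\,.
\end{equation}
The Lagrangian may depend on any number of coupling constants. We assume
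throughout that $\Lag(0,0)=0$ and $\Lag_{X}>0$. The fields $D$ and $H$ and the
Hamiltonian are
\begin{equation}
D=\Lag_{X}E+\Lag_{Y}B\,,\qquad
H=\Lag_{X}B-\Lag_{Y}E\,,\qquad
\Ham=E\cdot D-\Lag\,.
\end{equation}
It is convenient to form the doublets $Z^{A}=(D,B)$ and
$e_{A}=(E,H)=\partial\Ham/\partial Z^{A}$. We write $Z^{2}=D^{2}+B^{2}$,
$e^{2}=E^{2}+H^{2}$ and $e\cdot Z=E\cdot D+H\cdot B$. Notice that
\begin{equation}
\label{eq:positive}
e\cdot Z=\Lag_{X}(E^{2}+B^{2})>0
\quad\text{unless the field vanishes.}
\end{equation}
The energy density is $\Ham/4\pi$, the momentum density is $D\times B/4\pi$, and
the stresses are $4\pi T_{ij}=(e\cdot Z-\Ham)g_{ij}-e_{A\,i}Z^{A}_{j}$.

A static solution has metric $-N^{2}dt^{2}+g$ and time-independent fields. Here
$g$ is a Riemannian metric on a connected 3-manifold $\Sigma$, and $N>0$. We
take $\Sigma$ to be simply connected, as required by topological censorship
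\cite{ChruscielWald}. This ensures that the potentials $\phi_{A}$, which are the
momentum maps of Ref.~\cite{BO}, exist globally. The field equations are
\begin{align}
\nabla\cdot Z^{A}&=0\,, &
Ne_{A}&=-\nabla\phi_{A}\,, \label{eq:Maxwell}\\
\nabla^{2}N&=Ns\,, &
D\times B&=0\,, \label{eq:lapse}\\
R&=4\Ham\,, &
NR_{ij}&=\nabla_{i}\nabla_{j}N+2N\left(\Ham g_{ij}-e_{A\,i}Z^{A}_{j}\right),
\label{eq:spatial}
\end{align}
where all geometric quantities refer to $g$ and
\begin{equation}
s\equiv2(e\cdot Z-\Ham)=2(\Lag+H\cdot B)\,.
\end{equation}
The second of Eqs.~\eqref{eq:lapse} implies that $E$, $B$, $D$ and $H$ are
parallel at every point. We will also need
\begin{equation}
\label{eq:tau}
\tau\equiv e\cdot Z-s=2(X\Lag_{X}+Y\Lag_{Y}-\Lag)=-2\pi T^{\mu}{}_{\mu}\,.
\end{equation}
In Maxwell's theory $e^{2}=s=e\cdot Z$.

\subsection{Boundary conditions}
\label{sec:bc}

We assume that the fields are smooth on $\Sigma$, and that $\Sigma$ has one
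asymptotically flat end and $n\geq1$ horizon components.

At infinity, with $M$ the ADM mass and $Q^{A}=(Q,P)$,
\begin{equation}
\label{eq:infinity}
N\to1\,,\qquad
\phi_{A}\to0\,,\qquad
\nabla N=\frac{M}{r^{2}}\hat r+o(r^{-2})\,,\qquad
Z^{A}=\frac{Q^{A}}{r^{2}}\hat r+o(r^{-2})\,.
\end{equation}

The $i$th horizon is approached by a family of closed surfaces $S_{i}$.
Together with large spheres, these surfaces bound compact regions that exhaust
$\Sigma$. As $S_{i}$ approaches the horizon, $N$ tends uniformly to zero, the
$\phi_{A}$ tend uniformly to constants $\Phi_{A\,i}$, and the integrals of
$|\nabla N|$ and $|Z|$ over $S_{i}$ stay bounded. Moreover,
\begin{equation}
\label{eq:horizon}
\frac{1}{4\pi}\oint_{S_{i}}\nabla N\cdot d\mathbf{S}\to
\sigma_{i}=\frac{\kappa_{i}A_{i}}{4\pi}\geq0\,,
\qquad
\frac{1}{4\pi}\oint_{S_{i}}Z^{A}\cdot d\mathbf{S}=Q^{A}_{i}\,,
\end{equation}
with the normal pointing towards infinity. These are the standard properties of
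a regular Killing horizon, including the zeroth law \cite{Rasheed,Bokulic}. No
bifurcation surface is needed, so extremal horizons, $\sigma_{i}=0$, are
allowed. We write $\sigma=\sum_{i}\sigma_{i}$.

\subsection{Causality}
\label{sec:causality}

The conditions for causal propagation in NLED were found in Ref.~\cite{SPL}. We
use them in the form given in Ref.~\cite{RTec}. In addition to $\Lag_{X}>0$, we
assume the following.
\begin{itemize}
\item[(C1)] $\Lag$ is a convex function of $(X,Y)$ on a convex domain. Its
weak-field limit is Maxwell's Lagrangian $X$, or the ModMax Lagrangian
$X\cosh\gamma+\sqrt{X^{2}+Y^{2}}\sinh\gamma$ with $\gamma\geq0$ \cite{ModMax}.
\item[(C2)] For parallel fields, $\partial^{2}\Lag/\partial B^{2}<0$ at fixed
$E$. This is the strong-field causality condition, Eq.~(2.15) of
Ref.~\cite{RTec}.
\item[(C3)] For parallel fields and fixed $E$, the domain of $\Lag$ places no
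bound on $B$. This is the case in the Born--Infeld theory.
\end{itemize}
These conditions imply that, for parallel fields,
\begin{equation}
\label{eq:screening}
e^{2}\leq s\leq e\cdot Z\,.
\end{equation}

The second inequality is the known statement that $\tau\geq0$ \cite{RTec}. It
follows from Eq.~\eqref{eq:tau}, because the tangent plane of $\Lag$ at $(X,Y)$
lies below $\Lag(0,0)=0$.

To prove the first, observe that convexity gives
$\Lag(X,Y)\geq\lim_{t\to0}\Lag(tX,tY)/t\geq X$. Now regard $\Lag$ as a function
of the signed magnitudes $(E,B)$ of the parallel fields, so that
$H=-\partial\Lag/\partial B$. By (C2) and (C3),
\begin{equation}
\Lag(E,B')\leq\Lag(E,B)-H\,(B'-B)
\end{equation}
for all $B'$. Choosing $B'=H$ and using $\Lag\geq X$ on the left-hand side,
\begin{equation}
\tfrac12(E^{2}-H^{2})\leq\Lag(E,B)-H^{2}+HB\,,
\end{equation}
which is $e^{2}\leq s$.

If $B=H=0$, then $s=2\Lag$ and (C1) alone suffices. The same is true for all
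parallel fields in a self-dual theory. Indeed, Eq.~\eqref{eq:screening} is then
duality invariant, and parallel fields can be rotated to $B=H=0$.

In what follows causality is used only through Eq.~\eqref{eq:screening}, and
only for the field values that the solution actually takes.

\section{Conserved and non-conserved charges}
\label{sec:charges}

We represent a 2-form charge by the vector field on $\Sigma$ whose flux it
measures. For instance, the standard Komar 2-form of $\partial_{t}$ corresponds
to $\nabla N/8\pi$.

\subsection{Electric and magnetic charges}
\label{sec:angle}

We say that a solution has a \emph{common duality angle} if
\begin{equation}
\label{eq:angle}
Z^{A}=z^{A}\cD
\end{equation}
for a vector field $\cD$ and a constant unit doublet $z^{A}$. A generic NLED
theory has no duality symmetry, so this property needs a proof.

\paragraph{Connected horizon}
We claim that Eq.~\eqref{eq:angle} holds, with $z^{A}=Q^{A}/\cQ$, whenever the
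horizon is connected. More generally, it holds whenever the potentials
$\Phi_{A\,i}$ do not depend on $i$. If $\cQ=0$, the field vanishes.

Suppose first that $\cQ\neq0$, and let $m_{A}$ be a unit doublet orthogonal to
$Q^{A}$. Define
\begin{equation}
f=\frac{|m_{A}Z^{A}|^{2}}{Z^{2}}\,,\qquad V^{A}=fZ^{A}\,,
\end{equation}
with $V^{A}=0$ where $Z=0$. The $V^{A}$ are homogeneous of degree one in $Z$ and
smooth away from $Z=0$, so they are locally Lipschitz on $\Sigma$.

Since $D\times B=0$, near any point with $Z\neq0$ we can write
$Z^{A}=y^{A}v$, with $y^{A}$ a smooth unit doublet and $v$ a non-vanishing
vector field. Then
\begin{equation}
0=\nabla\cdot Z^{A}=y^{A}\,\nabla\cdot v+v\cdot\nabla y^{A}\,.
\end{equation}
The two terms are orthogonal doublets, so each of them vanishes. Hence
$f=(m_{A}y^{A})^{2}$ is constant along $v$, and $\nabla\cdot V^{A}=0$ where
$Z\neq0$. The gradient of a Lipschitz function vanishes almost everywhere on its
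zero set, so $\nabla\cdot V^{A}=0$ almost everywhere on $\Sigma$.

By Eq.~\eqref{eq:infinity}, $f\to0$ at infinity. The total flux of $V^{A}$ is
therefore zero, both at infinity and through $\bigcup_{i}S_{i}$. Now integrate
\begin{equation}
\nabla\cdot(\phi_{A}V^{A})=-Nf\,e\cdot Z
\end{equation}
over $\Sigma$. The boundary terms vanish, because $\phi_{A}$ tends to zero at
infinity and to a single constant on the horizons. Eq.~\eqref{eq:positive} then
forces $m_{A}Z^{A}=0$, as claimed. If $\cQ=0$, the same integration with $f=1$
gives $Z^{A}=0$.

\paragraph{Several horizons}
With unequal potentials, Eq.~\eqref{eq:angle} is an assumption, but it is
automatic in the usual situations. If all the $Q^{A}_{i}$ are orthogonal to one
doublet $m_{A}$, Eqs.~\eqref{eq:Maxwell} give
\begin{equation}
\int_{\Sigma}N\,(m^{A}e_{A})\cdot(m_{B}Z^{B})\,dV=0\,.
\end{equation}
In a self-dual theory $e_{A}$ is a positive multiple of $Z^{A}$ for parallel
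fields, so $m_{A}Z^{A}=0$. The same conclusion holds in a parity-invariant
theory obeying (C1)--(C3) if the charges are all electric or all magnetic. In
such a theory $H\cdot B>0$ when $B\neq0$, and $E\cdot D>0$ when $D\neq0$.

\medskip

For any constant unit doublet $z^{A}$ we define
\begin{equation}
\cD=z_{A}Z^{A}\,,\qquad
\cE=z^{A}e_{A}\,,\qquad
\phi=z^{A}\phi_{A}\,,\qquad
q_{i}=z_{A}Q^{A}_{i}\,,
\end{equation}
and we call $\Phi_{i}$ the horizon values of $\phi$. These fields satisfy
\begin{equation}
\label{eq:three}
\nabla\cdot\cD=0\,,\qquad
\nabla\phi=-N\cE\,,\qquad
\nabla^{2}N=Ns\,.
\end{equation}
When Eq.~\eqref{eq:angle} holds, $\cE\cdot\cD=e\cdot Z$. In a causal theory we
then have
\begin{equation}
\label{eq:screening2}
\cE^{2}\leq s\leq\cE\cdot\cD\,.
\end{equation}

\subsection{Generalized Komar charge}

Assume Eq.~\eqref{eq:angle}. Then Eqs.~\eqref{eq:three} give
$\nabla\cdot(\phi\cD)=-N\cE\cdot\cD$ and
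$\nabla\cdot(\nabla N+\phi\cD)=-N\tau$. Integrating these equations and the
equation for $N$, we obtain
\begin{equation}
\label{eq:integrals}
M-\sigma=\frac{1}{4\pi}\int_{\Sigma}Ns\,dV\,,\qquad
\sum_{i}\Phi_{i}q_{i}=\frac{1}{4\pi}\int_{\Sigma}N\cE\cdot\cD\,dV\,,
\end{equation}
and
\begin{equation}
\label{eq:linear}
M=\sigma+\sum_{i}\Phi_{i}q_{i}-\Delta\,,\qquad
\Delta\equiv\frac{1}{4\pi}\int_{\Sigma}N\tau\,dV\,.
\end{equation}
This is the static case of the linear Smarr formula of Refs.~\cite{Gulin,BO}.
The coupling-constant term of Ref.~\cite{BO} is $-\Delta$. In a causal theory
with a non-zero field, $\Delta\geq0$ and $M>\sigma$.

\subsection{Nonlinear Komar charge}

Fix two parameters $b>0$ and $\eta\geq0$, and define
\begin{equation}
\cN=\sqrt{N^{2}+\sinh^{2}\eta}\,,\qquad
\psi=\max\{b-|\phi|,0\}\,,\qquad
\Gamma=\mathrm{sign}(\phi)\,(b^{2}-\psi^{2})\,.
\end{equation}
The new charge is
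\begin{equation}
\label{eq:W}
W=(2\psi-\cN)\,\nabla N+\Gamma\,\cD\,.
\end{equation}
It combines the standard Komar charge and the electromagnetic charge, with
coefficients that depend on the norm of the Killing vector and on the momentum
map.

The vector field $W$ is locally Lipschitz, so Stokes' theorem applies to it. Let
$\chi$ be the characteristic function of the set $\{|\phi|<b\}$. Almost
everywhere,
\begin{equation}
\nabla N=\frac{\cN}{N}\nabla\cN\,,\qquad
\nabla\Gamma=-2\psi N\cE\,,\qquad
|\nabla\psi|^{2}=\chi N^{2}\cE^{2}\,.
\end{equation}
Using Eqs.~\eqref{eq:three}, we find
\begin{equation}
\nabla\cdot W=\frac{\cN}{N}
\left(2\nabla\psi\cdot\nabla\cN-|\nabla\cN|^{2}\right)
+(2\psi-\cN)Ns-2\psi N\cE\cdot\cD\,.
\end{equation}
The first bracket equals $|\nabla\psi|^{2}-|\nabla(\cN-\psi)|^{2}$. Therefore
$\nabla\cdot W=-\cZ$, where
\begin{equation}
\label{eq:Z}
\boxed{\;
\cZ=\frac{\cN}{N}\,|\nabla(\cN-\psi)|^{2}
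+N\cN\left(s-\chi\cE^{2}\right)
+2N\psi\left(\cE\cdot\cD-s\right).\;}
\end{equation}
This identity holds in every NLED theory. Under the conditions
\eqref{eq:screening2}, each of its three terms is non-negative.

Two features of Eq.~\eqref{eq:W} make this possible. The coefficient of $\cD$
does not depend on $N$, which removes the uncontrolled term $\nabla N\cdot\cD$.
Also, $\psi$ is cut off at zero, which keeps the last term of
Eq.~\eqref{eq:Z} non-negative however large the potential becomes.

The square measures the failure of the Reissner--Nordstr\"om relation between
$N$ and $\phi$, a relation which Israel \cite{Israel} established by divergence
identities in the Maxwell case. For $\eta=0$ the construction amounts to
Dirichlet's principle for $N$ with trial function $\psi$, in the spirit of the
capacity bounds of Ref.~\cite{BrayMiao}.

\section{Black hole thermodynamics}
\label{sec:thermo}

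\subsection{Quadratic Smarr formula}

We integrate $\nabla\cdot W=-\cZ$ over $\Sigma$ and define
\begin{equation}
\cI\equiv\frac{1}{4\pi}\int_{\Sigma}\cZ\,dV\,.
\end{equation}

\paragraph{Integral at infinity}
Here $\cN\to\cosh\eta$, $\psi\to b$ and $\Gamma\to0$, so
\begin{equation}
\frac{1}{4\pi}\oint_{S_{\infty}}W\cdot d\mathbf{S}=(2b-\cosh\eta)M\,.
\end{equation}

\paragraph{Integral over the horizons}
On the $i$th horizon $\cN\to\sinh\eta$, while $\psi$ and $\Gamma$ tend uniformly
to constants $\psi_{i}$ and $\Gamma_{i}$. By Eq.~\eqref{eq:horizon},
\begin{equation}
\frac{1}{4\pi}\oint_{S_{i}}W\cdot d\mathbf{S}\to
(2\psi_{i}-\sinh\eta)\sigma_{i}+\Gamma_{i}q_{i}\,.
\end{equation}

\paragraph{Smarr formula}
Stokes' theorem now gives, for all $b$ and $\eta$,
\begin{equation}
\label{eq:master}
\cI=M\cosh\eta-\sigma\sinh\eta-2bM
+\sum_{i}\left(2\psi_{i}\sigma_{i}+\Gamma_{i}q_{i}\right).
\end{equation}
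Assume that $M>\sigma$, as is the case for charged solutions of causal theories.
We choose $\tanh\eta=\sigma/M$, so that
\begin{equation}
M\cosh\eta-\sigma\sinh\eta=\mu\equiv\sqrt{M^{2}-\sigma^{2}}\,.
\end{equation}

Let the horizon be connected, or let all its components have the same
potentials. By Section~\ref{sec:angle}, Eq.~\eqref{eq:angle} holds and
$\sum_{i}q_{i}=\cQ>0$. The second of Eqs.~\eqref{eq:integrals} shows that the
horizon potential $\Phi$ is positive. Hence $\Gamma_{i}=b^{2}-\psi_{H}^{2}$,
where $\psi_{H}$ is the common horizon value of $\psi$. With the choice
$b=M/\cQ$, Eq.~\eqref{eq:master} becomes
\begin{equation}
\cQ\,\cI=\cQ\mu-M^{2}+2\cQ\psi_{H}\sigma-\cQ^{2}\psi_{H}^{2}
=\mu(\cQ-\mu)-(\cQ\psi_{H}-\sigma)^{2}\,.
\end{equation}
The linear Smarr formula \eqref{eq:linear} evaluates the last term:
\begin{equation}
\cQ\psi_{H}-\sigma=\max\{M-\Phi\cQ,0\}-\sigma=-\min\{\Delta,\sigma\}\,.
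\end{equation}
We arrive at
\begin{equation}
\label{eq:quadratic0}
\mu(\cQ-\mu)=\left(\min\{\Delta,\sigma\}\right)^{2}+\cQ\,\cI\,.
\end{equation}
Multiplying by $1+\cQ/\mu$, we obtain the quadratic Smarr formula
\begin{equation}
\label{eq:quadratic}
\boxed{\;
M^{2}=(2TS)^{2}+Q^{2}+P^{2}-\left(1+\frac{\cQ}{\mu}\right)
\left[\left(\min\{\Delta,2TS\}\right)^{2}+\cQ\,\cI\right].\;}
\end{equation}
Here $\cI$ is evaluated at $b=M/\cQ$ and $\tanh\eta=2TS/M$. The formula holds in
any NLED theory with $\Lag_{X}>0$, for any static black hole with a connected
horizon and $M>2TS$.

\subsection{Bounds on the mass}
\label{sec:bounds}

\paragraph{Upper bound}
In a causal theory $\cI\geq0$, so Eq.~\eqref{eq:quadratic0} gives $\mu\leq\cQ$.

Suppose that $\mu=\cQ$. Then $\cI=0$, and each term in Eq.~\eqref{eq:Z}
vanishes. The first term makes $\cN-\psi$ constant. Its value at infinity is
$M/\mu-M/\cQ=0$, so $\psi=\cN>0$ and $\chi=1$ on all of $\Sigma$. The other two
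terms then give $\cE^{2}=s=\cE\cdot\cD$.

Since $\cE^{2}\leq e^{2}\leq s$, we get $e_{A}=z_{A}\cE$. The vectors $\cE$ and
$\cD$ are parallel, and by Eq.~\eqref{eq:positive} they vanish at the same
points, so $\cE=\cD$. Thus
\begin{equation}
\label{eq:isMaxwell}
e_{A}=Z^{A}\,,\qquad \Ham=e\cdot Z-\tfrac12 s=\tfrac12Z^{2}\,,
\end{equation}
and Eqs.~\eqref{eq:Maxwell}--\eqref{eq:spatial} are the Einstein--Maxwell
equations.

\paragraph{Lower bound}
Suppose that $Z^{2}\leq\varepsilon s$ on $\Sigma$ for a constant
$\varepsilon>0$, and take $z^{A}=Q^{A}/\cQ$. Then
\begin{equation}
\nabla\cdot(\cN\nabla N)=\frac{N}{\cN}|\nabla N|^{2}+N\cN s
\geq\frac{2N}{\sqrt{\varepsilon}}\,\nabla N\cdot\cD
=\frac{1}{\sqrt{\varepsilon}}\,\nabla\cdot(N^{2}\cD)\,.
\end{equation}
Integrating over $\Sigma$ gives
\begin{equation}
\label{eq:lower}
\mu\geq\cQ/\sqrt{\varepsilon}\,.
\end{equation}
When Eq.~\eqref{eq:isMaxwell} holds we can take $\varepsilon=1$, and so
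$\mu=\cQ$. If $\cQ=0$, the field vanishes and $M=\sigma$. We have proved the
following.

\begin{quote}
\emph{In a causal NLED theory, every static, asymptotically flat black hole with
a connected horizon satisfies}
\begin{equation}
\label{eq:main}
M^{2}\leq Q^{2}+P^{2}+(2TS)^{2}\,.
\end{equation}
\emph{Equality holds if and only if the fields obey the Maxwell relations
\eqref{eq:isMaxwell} everywhere outside the horizon.}
\end{quote}

In particular, an extremal black hole has $M\leq\cQ$, and a black hole with
$M>\cQ$ has $2TS\geq\sqrt{M^{2}-\cQ^{2}}$. The inequalities are strict for every
charged solution if $s>e^{2}$ for all sufficiently weak non-zero parallel
fields, because such fields occur near infinity.

\subsection{Several horizons}

Consider now a solution with a common duality angle and arbitrary horizon
potentials. The charges $q_{i}$ may have either sign, and we assume
$\bar\cQ\equiv\sum_{i}|q_{i}|>0$. Since $|\Gamma_{i}|\leq b^{2}-\psi_{i}^{2}$,
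\begin{equation}
2\psi_{i}\sigma_{i}+\Gamma_{i}q_{i}
\leq b^{2}|q_{i}|+2\psi_{i}\sigma_{i}-\psi_{i}^{2}|q_{i}|
\leq b^{2}|q_{i}|+\frac{\sigma_{i}^{2}}{|q_{i}|}\,.
\end{equation}
For $q_{i}=0$, the last fraction is understood as $0$ if $\sigma_{i}=0$ and as
$+\infty$ otherwise. In a causal theory, Eq.~\eqref{eq:master} with
$b=M/\bar\cQ$ then gives
\begin{equation}
\label{eq:multi}
\frac{M^{2}}{\bar\cQ}\leq\sqrt{M^{2}-\sigma^{2}}
+\sum_{i}\frac{\sigma_{i}^{2}}{|q_{i}|}\,.
\end{equation}

If all the ratios $\sigma_{i}/|q_{i}|$ are equal, the sum is
$\sigma^{2}/\bar\cQ$, and Eq.~\eqref{eq:multi} reduces to
$M^{2}\leq\bar\cQ^{2}+\sigma^{2}$. This includes the case in which all the
$\sigma_{i}$ vanish. In that case equality forces $\cI=0$ with $\eta=0$ and
$b=1$, and the argument of Section~\ref{sec:bounds} leads again to
Eq.~\eqref{eq:isMaxwell}. We conclude as follows.

\begin{quote}
\emph{In a causal NLED theory, a static, asymptotically flat configuration of
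any number of charged extremal black holes with a common duality angle satisfies}
\begin{equation}
M\leq\sum_{i}\sqrt{Q_{i}^{2}+P_{i}^{2}}\,.
\end{equation}
\emph{Equality is possible only for solutions of the Einstein--Maxwell
equations.}
\end{quote}

\section{Testing and applying the Smarr formula}
\label{sec:tests}

The spherically symmetric solutions have $g=dr^{2}/N^{2}+r^{2}d\Omega^{2}$,
$|\cD|=\cQ/r^{2}$ and $N\,dV=r^{2}dr\,d\Omega$. In terms of the horizon radius
$r_{+}$,
\begin{equation}
\label{eq:spherical}
M=\frac{r_{+}}{2}+\int_{r_{+}}^{\infty}r^{2}\Ham\,dr\,,
\qquad
\sigma=\frac{r_{+}}{2}-r_{+}^{3}\Ham(r_{+})\,.
\end{equation}

\subsection{The Einstein--ModMax black hole}

For parallel fields $\Ham=\nu^{2}Z^{2}/2$, with $\nu=e^{-\gamma/2}$. Hence
$\cE=\nu^{2}\cD$, $s=\cE^{2}/\nu^{2}$ and $\tau=0$. The coupling does not appear
in the linear Smarr formula, but it does appear in the quadratic one.

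The lapse is $N^{2}=1-2M/r+\nu^{2}\cQ^{2}/r^{2}$, so $\mu=\nu\cQ$ and
\begin{equation}
\cN=\frac{M}{\mu}-\frac{\mu}{r}\,,\qquad
\psi=\nu\cN\,,\qquad
|\cE|=\nu\cN'\,.
\end{equation}
Since $r^{2}\cN'=\mu$, and $\cN^{2}$ increases by $1$ from the horizon to
infinity,
\begin{equation}
\cI=\left[(1-\nu)^{2}+(1-\nu^{2})\right]
\int_{r_{+}}^{\infty}r^{2}\cN\cN'^{2}dr=\mu(1-\nu)\,.
\end{equation}
Thus $\cQ\,\cI=\mu(\cQ-\mu)$, which is Eq.~\eqref{eq:quadratic0} with
$\Delta=0$. For the acausal values $\gamma<0$ the bound \eqref{eq:main} is
violated, so some assumption like Eq.~\eqref{eq:screening} is necessary.

\subsection{The Einstein--Born--Infeld black hole}

For parallel fields $\Ham=\beta^{2}(h-1)$, where $h=\sqrt{1+Z^{2}/\beta^{2}}$.
One finds
\begin{equation}
s-e^{2}=\beta^{2}\frac{(h-1)^{2}}{h^{2}}\,,\qquad
\tau=\beta^{2}\frac{(h-1)^{2}}{h}\,,\qquad
\frac{Z^{2}}{s}=\frac{h(h+1)}{2}\leq1+\frac{3Z^{2}}{4\beta^{2}}\,.
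\end{equation}
By Eqs.~\eqref{eq:main} and \eqref{eq:lower}, every charged static Born--Infeld
black hole with a connected horizon obeys
\begin{equation}
0<\cQ^{2}+(2TS)^{2}-M^{2}\leq\frac{3\cQ^{2}}{4\beta^{2}}\,\sup_{\Sigma}Z^{2}\,.
\end{equation}

We can check Eq.~\eqref{eq:quadratic0} on the spherical solution at order
$\beta^{-2}$. From Eq.~\eqref{eq:spherical},
\begin{equation}
M=\frac{r_{+}}{2}+\frac{\cQ^{2}}{2r_{+}}-\frac{\cQ^{4}}{40\beta^{2}r_{+}^{5}}\,,
\qquad
\sigma=\frac{r_{+}}{2}-\frac{\cQ^{2}}{2r_{+}}+\frac{\cQ^{4}}{8\beta^{2}r_{+}^{5}}\,,
\end{equation}
and therefore
\begin{equation}
\label{eq:BIcheck}
\cQ-\mu=\frac{\cQ^{3}(3r_{+}^{2}-2\cQ^{2})}{40\beta^{2}r_{+}^{6}}\,.
\end{equation}
At this order Eq.~\eqref{eq:quadratic0} predicts $\cQ-\mu=\cI$. The square in
Eq.~\eqref{eq:Z} is of higher order. In the remaining terms we may set
$\cN=\psi=M/\cQ-\cQ/r$ and $s-\cE^{2}=\tau=\cD^{4}/4\beta^{2}$. This gives
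\begin{equation}
\cI=\frac{3\cQ^{4}}{4\beta^{2}}\int_{r_{+}}^{\infty}
\left(\frac{M}{\cQ}-\frac{\cQ}{r}\right)\frac{dr}{r^{6}}
=\frac{\cQ^{3}(3r_{+}^{2}-2\cQ^{2})}{40\beta^{2}r_{+}^{6}}\,,
\end{equation}
in agreement with Eq.~\eqref{eq:BIcheck}.

\subsection{Extremal black holes: the Majumdar--Papapetrou solutions}
\label{sec:MP}

In the Einstein--Maxwell theory, extremal black holes can be placed in
equilibrium at arbitrary points $x_{1},\dots,x_{n}$ \cite{MP}. The solution is
\begin{equation}
\label{eq:MP}
g=(1+u)^{2}\delta\,,\qquad
N=1-\phi=\frac{1}{1+u}\,,\qquad
\cD=\frac{\nabla N}{N}\,,\qquad
u=\sum_{i=1}^{n}\frac{q_{i}}{|x-x_{i}|}\,,
\end{equation}
with $q_{i}>0$ and $Z^{A}=z^{A}\cD$. We ask whether it can be continued to the
theory
\begin{equation}
\label{eq:deformed}
\Ham=\tfrac12Z^{2}-\alpha\,C(Z)+O(\alpha^{2})\,,
\end{equation}
where $C$ is a rotation-invariant homogeneous polynomial of even degree
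$p\geq4$. On the background, $C=\lambda|\cD|^{p}$ for a constant $\lambda$ that
may depend on $z^{A}$. The Born--Infeld and Euler--Heisenberg theories have
$p=4$ and $\alpha\lambda>0$ for every $z^{A}$. We will assume only that
$\lambda\neq0$.

A dot will denote $d/d\alpha$ at $\alpha=0$. By a \emph{first-order deformation}
we mean a solution of the $\alpha$-derivative of
Eqs.~\eqref{eq:Maxwell}--\eqref{eq:spatial} with the following behavior.
\begin{itemize}
\item At infinity it satisfies the $\alpha$-derivative of
Eq.~\eqref{eq:infinity}, with $\dot g$, $\dot N$, $\dot\phi_{A}=O(r^{-1})$ and
$\partial\dot g=O(r^{-2})$.
\item Near each center, the background norms of $\dot g$, $\nabla\dot g$,
$\dot N$, $\nabla\dot N$, $\dot\phi_{A}$ and $\dot Z^{A}$ are
$o(|x-x_{i}|^{-1})$.
\end{itemize}
The second condition keeps the horizons extremal and located at the points
$x_{i}$. It allows their areas, charges and potentials to change, and it allows
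logarithmic growth down the throats.

Near a center, $N$ and $|\nabla N|$ are $O(|x-x_{i}|)$, while $|\cD|$ and the
areas of small spheres stay bounded. Consequently, the flux into the throats
vanishes for any term that is linear in the deformation and carries a factor $N$
or $\nabla N$.

We now compute $\dot\cQ-\dot M$ in two ways, where $\dot\cQ=z_{A}\dot Q^{A}$.

\paragraph{From the nonlinear Komar charge}
Take $\eta=0$, use $\psi=1-\phi$ without the cut-off, and subtract the conserved
field $\cD$ from $W$. The computation that led to Eq.~\eqref{eq:Z} uses only
Eqs.~\eqref{eq:three}, and it gives
\begin{equation}
\label{eq:W0}
\nabla\cdot\left[(2\psi-N)\nabla N-\psi^{2}\cD\right]
=-|\nabla(N-\psi)|^{2}-N^{2}(s-\cE^{2})-2N\psi(\cE\cdot\cD-s)\,.
\end{equation}
The vector field in brackets vanishes on the background. So do $N-\psi$,
$s-\cE^{2}$ and $\cE\cdot\cD-s$.

The component of $Z^{A}$ orthogonal to $z^{A}$ is of first order, and its square
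can be dropped. Euler's relation for $C$ then gives, to first order,
\begin{equation}
s=\cD^{2}-2\alpha(p-1)C\,,\qquad
\cE\cdot\cD=\cD^{2}-\alpha pC\,,\qquad
\cE^{2}=\cD^{2}-2\alpha pC\,.
\end{equation}
The $\alpha$-derivative of the right-hand side of Eq.~\eqref{eq:W0} is therefore
$-2(p-1)N^{2}C$. The derivative of the vector field has flux
$4\pi(\dot M-\dot\cQ)$ at infinity. Each of its terms carries a factor $N$ or
$\nabla N$, so it has no flux into the throats. Hence
\begin{equation}
\label{eq:first}
\dot\cQ-\dot M=\frac{2(p-1)}{4\pi}\int_{\Sigma}N^{2}C\,dV\,.
\end{equation}

\paragraph{From the first law}
The first law of Ref.~\cite{BO} assumes a bifurcation surface, so we derive the
extremal version directly. Let $k_{ij}=\dot g_{ij}$ and $k=g^{ij}k_{ij}$. The
standard variation of the scalar curvature reads
\begin{align}
N\dot R&=\nabla\cdot U
+k^{ij}\left(\nabla_{i}\nabla_{j}N-g_{ij}\nabla^{2}N-NR_{ij}\right),\\
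U^{i}&=N(\nabla_{j}k^{ij}-\nabla^{i}k)-k^{ij}\nabla_{j}N+k\nabla^{i}N\,.
\end{align}
By Eqs.~\eqref{eq:lapse} and \eqref{eq:spatial}, the bracket in the first line
equals $2N(\cD_{i}\cD_{j}-\cD^{2}g_{ij})$ on the background.

The linearized Gauss law says that $J=\dot\cD+\tfrac12k\cD$ is divergence-free.
In terms of $J$,
\begin{equation}
\dot R=4\dot\Ham=2k^{ij}(\cD_{i}\cD_{j}-\cD^{2}g_{ij})+4\cD\cdot J-4C\,.
\end{equation}
The undifferentiated terms in $k^{ij}$ cancel between the two expressions for
$N\dot R$. Using $N\cD=\nabla N$, we are left with
\begin{equation}
\nabla\cdot(U-4NJ)=-4NC\,.
\end{equation}
The flux at infinity is $16\pi(\dot M-\dot\cQ)$, and there is none into the
throats. Hence
\begin{equation}
\label{eq:second}
\dot\cQ-\dot M=\frac{1}{4\pi}\int_{\Sigma}NC\,dV\,.
\end{equation}

\paragraph{The obstruction}
Since $\lambda\neq0$, Eqs.~\eqref{eq:first} and \eqref{eq:second} are compatible
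only if $\cO=0$, where
\begin{equation}
\label{eq:O}
\cO\equiv\int_{\Sigma}N\left[2(p-1)N-1\right]|\cD|^{p}\,dV
=\int_{\mathbb{R}^{3}}\frac{(2p-3-u)\,|\partial u|^{p}}{(1+u)^{2p-1}}\,d^{3}x\,.
\end{equation}
In Appendix~\ref{app} we prove that $\cO<0$ whenever $n\geq2$. This establishes
our last result.

\begin{quote}
\emph{If $\lambda\neq0$, no Majumdar--Papapetrou solution with two or more
centers has a first-order deformation in the theory \eqref{eq:deformed},
whatever the charges and the positions of the centers.}
\end{quote}

The integral $\cO$ has a simple interpretation. At fixed charges,
Eq.~\eqref{eq:second} gives the mass shift $-\alpha\lambda\mathcal{J}/4\pi$,
where $\mathcal{J}=\int N|\cD|^{p}dV$. This shift plays the role of a potential
for the positions of the centers. Under a dilation $x_{i}\to\ell x_{i}$,
\begin{equation}
\mathcal{J}(\ell)=\ell\int\frac{|\partial u|^{p}}{(\ell+u)^{2p-2}}\,d^{3}x\,,
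\qquad
\left.\frac{d\mathcal{J}}{d\ell}\right|_{\ell=1}=-\cO>0\,.
\end{equation}
For the causal sign, $\alpha\lambda>0$, every configuration lowers its energy by
expanding. In this sense the long-range repulsion of Ref.~\cite{RTwgc} persists,
at first order, at all separations.

For $p=2$ the integrand in Eq.~\eqref{eq:O} is
$\partial\cdot[u(1+u)^{-2}\partial u]$, and $\cO$ vanishes for all $n$. This
agrees with the existence of exact multi-center solutions in the ModMax theory
\cite{BokulicHerdeiro}.

\section{Discussion}
\label{sec:discussion}

The Einstein--NLED equations do not have the hidden symmetry behind the
quadratic mass formula \eqref{eq:Heusler}, but causality preserves that formula
as an inequality. The nonlinear Komar charge \eqref{eq:W} gives the exact
deficit in terms of the trace of the energy-momentum tensor, the screening of
the field and a perfect square. The derivation of Eq.~\eqref{eq:master} uses
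only the three equations \eqref{eq:three}. It therefore applies to any other
matter that obeys them.

Our results have three limitations.

First, they concern static solutions, whereas the linear formula of
Ref.~\cite{BO} also covers rotation. The Kerr--Newman solution suggests the
inequality $M^{2}\leq\cQ^{2}+J^{2}/M^{2}+(2TS)^{2}$ for angular momentum $J$. We
have not proved it. Our argument needs the Killing vector to be timelike
everywhere outside the horizon, and this fails in an ergoregion.

Second, for several non-extremal horizons with different potentials and
different ratios $\sigma_{i}/|q_{i}|$, Eq.~\eqref{eq:multi} is weaker than
$M^{2}\leq\bar\cQ^{2}+\sigma^{2}$. We do not know whether the stronger bound
holds in that case.

Third, the obstruction of Section~\ref{sec:MP} is a first-order statement. It
excludes solutions that depend regularly on the coupling and have extremal
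horizons. It does not exclude solutions at finite coupling that are not
connected to the Majumdar--Papapetrou family in this way.

\appendix

\section{An inequality for harmonic functions}
\label{app}

We prove that the integral $\cO$ in Eq.~\eqref{eq:O} is non-positive, and that
it vanishes only if $n=1$. The key step is the Bochner identity behind Colding's
monotonicity formulas \cite{Colding} (see also Ref.~\cite{AM}), which we
rederive. All derivatives are those of flat space, and we work on
$\mathbb{R}^{3}\setminus\{x_{1},\dots,x_{n}\}$.

Define
\begin{equation}
v=u^{-2}\,,\qquad
w=\frac{|\partial u|^{2}}{u^{4}}\,,\qquad
\mathcal{B}_{ij}=\partial_{i}\partial_{j}v-2w\,\delta_{ij}\,.
\end{equation}
Since $u$ is harmonic, $\partial^{2}v=6w$, so $\mathcal{B}_{ij}$ is traceless.
Moreover, $|\partial v|^{2}=4vw$. The Bochner formula
$\tfrac12\partial^{2}|\partial v|^{2}
=|\partial\partial v|^{2}+\partial v\cdot\partial(\partial^{2}v)$ becomes
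\begin{equation}
2v\,\partial^{2}w+4\,\partial v\cdot\partial w+12w^{2}
=|\mathcal{B}|^{2}+12w^{2}+6\,\partial v\cdot\partial w\,.
\end{equation}
Equivalently, $\partial\cdot(u^{2}\partial w)=\tfrac12u^{4}|\mathcal{B}|^{2}$.
Let $a=p/2-1$, which is a positive integer. Then
\begin{equation}
\label{eq:Bochner}
\partial\cdot(u^{2}\partial w^{a})
\geq\tfrac{a}{2}\,w^{a-1}u^{4}|\mathcal{B}|^{2}\geq0\,.
\end{equation}

Next, introduce the positive functions
\begin{equation}
F(u)=\frac{u^{2p-3}}{(1+u)^{2p-2}}\,,\qquad
G(u)=\int_{u}^{\infty}\frac{F(t)}{t^{2}}\,dt\,.
\end{equation}
We have $F'(u)=u^{2p-4}(2p-3-u)(1+u)^{1-2p}$ and
$|\partial u|^{p}=w^{a}u^{2p-4}|\partial u|^{2}$. The integrand of $\cO$ is
therefore $w^{a}F'(u)|\partial u|^{2}$. Using $u^{2}G'=-F$ and
$\partial^{2}u=0$, it can be written as
\begin{equation}
\label{eq:div}
w^{a}F'|\partial u|^{2}
=\partial\cdot\left(Fw^{a}\partial u+Gu^{2}\partial w^{a}\right)
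-G\,\partial\cdot(u^{2}\partial w^{a})\,.
\end{equation}

The divergence contributes no boundary terms.
\begin{itemize}
\item Near $x_{i}$, we have $w\to q_{i}^{-2}$ and $F\to0$, and both $\partial w$
and $Gu^{2}$ are bounded. The flux of $|\partial u|$ through small spheres is
bounded, and their area tends to zero.
\item At infinity, we have $w\to(\sum_{i}q_{i})^{-2}$, $\partial w\to0$ and
$F\to0$. The function $G$ is bounded, and both $|\partial u|$ and $u^{2}$ are
$O(r^{-2})$.
\end{itemize}
Integrating Eq.~\eqref{eq:div} and using Eq.~\eqref{eq:Bochner}, we obtain
\begin{equation}
\cO\leq-\frac{a}{2}\int G\,w^{a-1}u^{4}|\mathcal{B}|^{2}\,d^{3}x\leq0\,.
\end{equation}

Suppose that $\cO=0$. Then $\mathcal{B}_{ij}$ vanishes wherever $w\neq0$. This
set is dense, because $u$ is analytic and non-constant, so
$\partial_{i}\partial_{j}v=2w\,\delta_{ij}$ everywhere. Taking the divergence
and comparing with $\partial^{2}v=6w$ shows that $w$ is constant. Its limits at
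the centers and at infinity must then agree, so $q_{j}=\sum_{i}q_{i}$ for every
$j$. Since all the charges are positive, $n=1$.

\end{document}
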